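\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note*}{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DC}{DC}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A Short Proof of Quasiperiodic Localization\\ in Continuous Time}
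\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Binder, Kinzebulatov, and Voda on Anderson
  localization for Schr\"odinger operators on the line with analytic multifrequency potential
  and positive Lyapunov exponent. The proof uses classical complex analysis in place of
  semialgebraic geometry and the Avalanche Principle, and it applies to every phase.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\ge1$, $\T=\R/\Z$, and let $V:\T\times\T^d\to\R$ be analytic. Each phase $\theta\in\T^d$
and frequency vector $\omega\in\R^d$ determine a self-adjoint operator on $L^2(\R)$,
\begin{equation*}
  [H(\theta,\omega)y](t)=-y''(t)+V(t,\theta+t\omega)y(t).
\end{equation*}
Its Lyapunov exponent $L(\omega,E)$ is defined in Section~\ref{sec:transfer}. We prove the
following.

\begin{theorem}\label{thm:main}
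  Fix any $\theta\in\T^d$. For almost all $\omega\in\R^d$ the spectrum of $H(\theta,\omega)$ in
  the set $\{E\in\R:L(\omega,E)>0\}$ is pure point with exponentially decaying eigenfunctions.
  In fact, for $E$ in this set, every polynomially bounded solution $y\not\equiv0$ of
  $H(\theta,\omega)y=Ey$ satisfies
  \begin{equation}\label{eq:decay}
    \limsup_{|t|\to\infty}\frac1{|t|}\log\bigl(|y(t)|+|y'(t)|\bigr)\le -L(\omega,E).
  \end{equation}
\end{theorem}

This contains the main result of Binder, Kinzebulatov, and Voda \cite[Thm.~1.1]{BKV17}. They
assume that $L>0$ on $\DC\times[E',E'']$, where $\DC$ is a set of Diophantine vectors, and obtain
localization in $[E',E'']$ for almost all $\theta$ and almost all $\omega\in\DC$. The order of
the two quantifiers does not matter (see Remark~\ref{rem:Fubini}).

For discrete operators, localization under the sole assumption of a positive Lyapunov exponent is
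due to Jitomirskaya \cite{Jit99} in the Almost Mathieu case, and to Bourgain and Goldstein
\cite{BG00} for analytic potentials (see \cite[Ch.~10]{Bou05} for general $d$). Ge and
Jitomirskaya \cite{GJ26} recently treated all Diophantine frequencies for discrete operators with
$d=1$. In continuous time, \cite{BKV17} was preceded by the perturbative result of Fr\"ohlich,
Spencer, and Wittwer \cite{FSW90}. Potentials with positive exponent are provided by
\cite{SS91} and \cite{Bje06}.

The only earlier proof of \cite[Thm.~1.1]{BKV17} that we know of is the original one. It combines
a large deviations theorem, the Avalanche Principle, a convergence rate for the Lyapunov exponent,
Cartan sets, Faber series, and semialgebraic sets. Its last step, as in the discrete
multifrequency case, is Bourgain's lemma on steep planes \cite[Lem.~9.9]{Bou05}. That lemma rests
on the Yomdin--Gromov parametrization with polynomial bounds (see \cite{BN19} and the discussion
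in \cite{HS23}). We need none of these tools. Beyond textbook facts we quote only Cartan's lower
bound for a holomorphic function of one variable and Shnol's theorem.

We keep the outline of \cite{BG00}. A generalized eigenvalue is very close to a Dirichlet
eigenvalue of an interval around the origin. For most $\omega$, the transfer matrices far from the
origin are large at all such eigenvalues, and this forces decay. Two changes make the proof short.
First, we compare the norm of the transfer matrix with its \emph{maximum} over the phases rather
than with its logarithmic mean. The uniform upper bound then holds by definition, and the maximum
is almost attained on a fine net of phases. Second, near most frequencies we approximate the
Dirichlet eigenvalues by \emph{holomorphic} functions $E_j(\omega)$. The transfer matrix
$M_N(\theta+n\omega,\omega,E_j(\omega))$ is then holomorphic in $\omega$ and almost maximal on a
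fine net of frequencies. One application of Cartan's estimate eliminates the resonances.

Several of the ingredients have precedents. Goldstein and Schlag \cite{GS01} derived large
deviations in the phase from Cartan's estimate and almost invariance. Resultants were used to
eliminate resonances in \cite{GS08}, \cite{GS11}, and \cite{GSV16}, on top of the large deviations
theory and, in the last paper, of the semialgebraic elimination. The fact that transfer matrices
are large on a set of phases which every orbit soon visits is familiar from work on quantum
dynamics \cite{JL00}, \cite{DT07}.

Sections~\ref{sec:transfer} and~\ref{sec:maximum} collect what we need about transfer matrices,
and Section~\ref{sec:decay} relates their size to the decay of solutions. Cartan's estimate is
recalled in Section~\ref{sec:Cartan}, and the functions $E_j$ are constructed in
Section~\ref{sec:branches}. The resonances are eliminated in Section~\ref{sec:elimination}, and
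Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Transfer Matrices}\label{sec:transfer}

We write $|\cdot|$ for the sup-norm on $\C^d$ and $\Delta(\xi,r)$ for the polydisk
$\{\omega\in\C^d:|\omega-\xi|<r\}$. The Euclidean norm on $\C^2$ and its operator norm are denoted
by $\norm{\cdot}$. A subset of $\T^d$ or $\R^d$ is \emph{$\delta$-dense} if every point is within
sup-distance $\delta$ of it. Choose $\rho\in(0,1)$ so that $V(t,x)$ extends boundedly, and
holomorphically in $x$, to a neighborhood of $\{|\Im x|\le2\rho\}$.

\begin{note*}
  We fix $\theta\in\T^d$ and an energy bound $R\ge1$. Constants $C,c>0$ depend only on $V,d,R$.
  The scale $N$ is an integer, always assumed to be large in terms of $V,d,R$. We use the
  parameters
  \begin{equation*}
    p=2d+2,\qquad \sigma=\frac1{3(p+1)},\qquad K=N^{7p},\qquad A=7p(12d+23).
  \end{equation*}
\end{note*}

For a solution of $-y''+V(t,x+t\omega)y=Ey$ put $Y=(y,y')^{T}$. The transfer matrix
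$M_{[a,b]}(x,\omega,E)$ is defined by $Y(b)=M_{[a,b]}Y(a)$, and $M_N=M_{[0,N]}$. It has
determinant one and is $\Z^d$-periodic in $x$. In the region
\begin{equation*}
  |\Im x|\le\rho,\qquad \max(|a|,|b|)\,|\Im\omega|\le\rho,\qquad |E|\le16R
\end{equation*}
it is holomorphic in $(x,\omega,E)$, and Gr\"onwall's inequality gives
\begin{equation}\label{eq:Gronwall}
  1\le\norm{M_{[a,b]}}=\norm{M_{[a,b]}^{-1}}\le e^{C(b-a)}.
\end{equation}
Let
\begin{equation*}
  u_N(x,\omega,E)=\log\norm{M_N(x,\omega,E)},\qquad
  \Lambda_N(\omega,E)=\max_{x\in\T^d}u_N(x,\omega,E).
\end{equation*}

In the rest of this section $x$ and $\omega$ are real. For $n\in\Z$ we have
$M_{[n,n+N]}(x)=M_N(x+n\omega)$. Hence the sequences $\Lambda_N$ and $\int u_N\,dx$ are
subadditive, and the following limits exist:
\begin{equation}\label{eq:Lyapunov}
  L(\omega,E):=\lim_{N\to\infty}\frac1N\int_{\T^d}u_N(x,\omega,E)\,dx
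  \ \le\ \lim_{N\to\infty}\frac1N\Lambda_N(\omega,E)=:\Lambda(\omega,E).
\end{equation}
The identity $M_N(x+k\omega)M_k(x)=M_k(x+N\omega)M_N(x)$ and \eqref{eq:Gronwall} give the almost
invariance
\begin{equation}\label{eq:invariance}
  |u_N(x+k\omega,\omega,E)-u_N(x,\omega,E)|\le Ck,\qquad k=1,2,\dots
\end{equation}
Finally, Cauchy's estimate gives $\norm{\partial_EM_N}\le e^{CN}$ for $|E|\le4R$. Since
$\norm{M_N}\ge1$,
\begin{equation}\label{eq:energy}
  |u_N(x,\omega,E)-u_N(x,\omega,\tilde E)|\le1
  \quad\text{if } |E|,|\tilde E|\le4R\text{ and } |E-\tilde E|\le2e^{-N^2}.
\end{equation}

\section{Maximum of the Transfer Matrix}\label{sec:maximum}

We first show that $u_N$ stays close to its maximum on a cube of polynomial size. This is a
version of Bernstein's inequality. We will need it for complex $\omega$ and $E$.

\begin{lemma}\label{lem:maximum}
  Let $(\omega,E)\in\C^d\times\C$, $N|\Im\omega|\le\rho$, $|E|\le4R$.
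  \begin{enumerate}
  \item[(a)] If $|\Im x|\le\rho$, then $u_N(x,\omega,E)\le\Lambda_N(\omega,E)+CN|\Im x|$.
  \item[(b)] There exists $x_*\in\T^d$ such that $u_N(x,\omega,E)\ge\Lambda_N(\omega,E)-1$ for
    all real $x$ with $|x-x_*|\le N^{-2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\Im x=sv$ with $s\ge0$, $v\in\R^d$, $|v|=1$. The function $z\mapsto M_N(\Re x+zv)$ is
  bounded by $e^{CN}$ on the strip $0\le\Im z\le\rho$, and by $e^{\Lambda_N}$ on $\R$. As
  $\Lambda_N\ge0$, the three lines theorem at $z=is$ gives (a).

  In particular, $\norm{M_N}\le Ce^{\Lambda_N}$ for $|\Im x|\le\rho/N$. By Cauchy's estimate,
  $M_N$ is Lipschitz on $\R^d$ with constant $CNe^{\Lambda_N}$. If $x_*$ is a maximum point, then
  $\norm{M_N(x)}\ge(1-C/N)e^{\Lambda_N}$ for $|x-x_*|\le N^{-2}$. This gives (b).
\end{proof}

The next lemma supplies the only arithmetic property of $\omega$ that we use.

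\begin{lemma}\label{lem:dense}
  For an integer $q\ge2$, let $\cD_q$ be the set of $\omega\in[0,1]^d$ such that
  $\{k\omega:1\le k\le q^p\}$ is $1/q$-dense in $\T^d$. Almost every $\omega\in[0,1]^d$ belongs
  to $\cD_q$ for all large $q$.
\end{lemma}
\begin{proof}
  Let $B\subset\T^d$ be the cube of side $1/q$ centered at $0$. For $k\ne k'$ the map
  $(x,\omega)\mapsto(k\omega-x,k'\omega-x)$ is a surjective endomorphism of $\T^{2d}$, so it
  preserves measure. Thus the events $\{k\omega-x\in B\}$, $1\le k\le q^p$, are pairwise
  independent, each of probability $q^{-d}$. By Chebyshev's inequality, the probability that none
  occurs is at most $q^{d-p}$. If $\omega\notin\cD_q$, then none occurs for all $x$ in some
  translate of $B$. Therefore $\mes([0,1]^d\setminus\cD_q)\le q^{2d-p}=q^{-2}$, and the
  Borel--Cantelli lemma applies.
\end{proof}

\section{Decay of Solutions}\label{sec:decay}

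In this section $\omega$ and $E$ are real, and $y\not\equiv0$ is a real solution of
$H(\theta,\omega)y=Ey$.

\begin{definition}
  An integer $n$ is \emph{$N$-good} for $(\omega,E)$ if
  \begin{equation*}
    u_N(\theta+n\omega,\omega,E)\ge\Lambda_N(\omega,E)-N^{1-\sigma}.
  \end{equation*}
\end{definition}

The following inequality takes the place of Green's function estimates. A similar one, with the
trace instead of the norm, appears in \cite[Lem.~3.1]{GJ26}.

\begin{lemma}\label{lem:three-point}
  Let $0<\gamma<L(\omega,E)$ and let $\ell\ge\ell_0(V,\omega,E,\gamma)$ be an integer. If $n$ is
  $2\ell$-good, then
  \begin{equation*}
    \norm{Y(n+\ell)}\le e^{-\gamma\ell}\max\bigl(\norm{Y(n)},\norm{Y(n+2\ell)}\bigr).
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $M_-$ and $M_+$ be the transfer matrices over $[n,n+\ell]$ and $[n+\ell,n+2\ell]$. Both
  have norm at most $e^{\Lambda_\ell}$. Let $w=Y(n+\ell)/\norm{Y(n+\ell)}$, and let $J$ be the
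  rotation by $\pi/2$. Since $w,Jw$ is an orthonormal basis,
  \begin{equation*}
    M_+M_-=(M_+w)(M_-^Tw)^T+(M_+Jw)(M_-^TJw)^T.
  \end{equation*}
  Since $\det M_-=1$, we have $M_-^TJ=JM_-^{-1}$. Thus
  $\norm{M_+M_-}\le e^{\Lambda_\ell}(\norm{M_+w}+\norm{M_-^{-1}w})$, that is,
  \begin{equation*}
    \norm{M_+M_-}\,\norm{Y(n+\ell)}\le e^{\Lambda_\ell}\bigl(\norm{Y(n+2\ell)}+\norm{Y(n)}\bigr).
  \end{equation*}
  By assumption and \eqref{eq:Lyapunov},
  \begin{equation*}
    \log\norm{M_+M_-}-\Lambda_\ell\ge\Lambda_{2\ell}-\Lambda_\ell-(2\ell)^{1-\sigma}
    =\ell(\Lambda+o(1)).
  \end{equation*}
  The lemma follows because $\Lambda\ge L>\gamma$.
\end{proof}

Let $\Sigma_N(\omega)$ be the set of points of $[-R,R]$ which are Dirichlet eigenvalues of
$H(\theta,\omega)$ on some interval $[a,b]$ with integer endpoints $-K\le a<b\le K$. As in
\cite[Sec.~7]{BG00}, a good interval on each side of the origin forces a generalized eigenvalue
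to be close to this set.

\begin{lemma}\label{lem:Dirichlet}
  Suppose that $\omega\in\cD_q$ for all large $q$, that $|E|<R$ and $L(\omega,E)>0$, and that $Y$
  is polynomially bounded. Then $\dist(E,\Sigma_N(\omega))\le e^{-N^2}$ for all
  $N\ge N_0(V,R,\omega,E,y)$.
\end{lemma}
\begin{proof}
  Let $\ell=N^3$ and $q=N^7$, so that $K=q^p$ and $1/q\le(2\ell)^{-2}$. Any $K$ consecutive
  points of the orbit $\theta+n\omega$ are $1/q$-dense. By Lemma~\ref{lem:maximum}(b), any $K$
  consecutive integers therefore include a $2\ell$-good one. Choose integers $a\in[-K,-1]$ and
  $b\in[1,K]$ such that $a-\ell$ and $b-\ell$ are $2\ell$-good. For large $N$,
  Lemma~\ref{lem:three-point} and the polynomial bound give $|y(a)|,|y(b)|\le e^{-2N^2}$.

  Let $g$ be the affine function that agrees with $y$ at $a$ and $b$. Then $y-g$ satisfies the
  Dirichlet conditions on $[a,b]$, and $(H-E)(y-g)=-(V-E)g$. Hence
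  \begin{equation*}
    \norm{(H-E)(y-g)}_{L^2[a,b]}\le C\sqrt K\,e^{-2N^2},\qquad
    \norm{y-g}_{L^2[a,b]}\ge\tfrac12\norm{y}_{L^2[-1,1]}>0.
  \end{equation*}
  The Dirichlet operator is self-adjoint, so it has an eigenvalue within $e^{-N^2}$ of $E$. For
  large $N$ this eigenvalue lies in $[-R,R]$.
\end{proof}

\section{Cartan's Estimate}\label{sec:Cartan}

We recall the classical estimate \cite[Ch.~I, Thm.~11]{Lev80}. Let $f$ be holomorphic on the disk
$|z|\le2e$, with $f(0)=1$ and $\log|f|\le\tau$, and let $h\ge2$. Then $\log|f(z)|\ge-h\tau$ for
all $|z|\le1$ outside a family of disks whose radii have sum at most $6e^{3-h}$. We use it in the
following form.

\begin{lemma}\label{lem:Cartan}
  Let $\xi\in\R^d$, and let $M$ be a holomorphic matrix function on $\Delta(\xi,6s)$ with
  $M(\xi)\neq0$. Suppose that $\varphi=\log\norm{M}$ satisfies $\varphi\le\varphi(\xi)+\tau$
  there. Then for $h\ge2$,
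  \begin{equation*}
    \mes\{\omega\in\R^d:|\omega-\xi|\le s,\ \varphi(\omega)<\varphi(\xi)-h\tau\}\le Ce^{-h}s^d.
  \end{equation*}
\end{lemma}
\begin{proof}
  Choose unit vectors $w_1,w_2$ with $\langle M(\xi)w_1,w_2\rangle=\norm{M(\xi)}$. For
  $v\in\R^d$ with $|v|=1$, apply the estimate above to
  $f(z)=\langle M(\xi+zsv)w_1,w_2\rangle/\norm{M(\xi)}$. It shows that
  $\varphi(\xi+tsv)\ge\varphi(\xi)-h\tau$ for all $t\in[0,1]$ outside a set of length $Ce^{-h}$.
  Now integrate over $v$ in polar coordinates.
\end{proof}

\section{Holomorphic Branches}\label{sec:branches}

We begin with a fact about polynomials: the roots do not collide in a complex neighborhood of most
real values of the parameter.

\begin{lemma}\label{lem:roots}
  Let $P(\omega,E)$ be a polynomial on $\C^d\times\C$ of total degree at most $D$, monic and of
  positive degree in $E$. Let $r>0$. For all $\omega_0\in[0,1]^d$ outside a set of measure at
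  most $CD^{2d+4}r$, the following holds on $\Delta(\omega_0,r)$. The distinct roots of
  $P(\omega,\cdot)$ are given by at most $D$ holomorphic functions $E_j(\omega)$. For each $j$
  and each polynomial $G$ dividing $P$, the function $G(\omega,E_j(\omega))$ vanishes either
  identically or nowhere.
\end{lemma}
\begin{proof}
  The irreducible factors of $P$ can be taken monic in $E$, and it suffices to treat irreducible
  $G$. We may therefore assume that $P$ has no repeated factors. By Gauss's lemma, its
  discriminant in $E$ is then a non-zero polynomial $W(\omega)$. The degree of $W$ is at most
  $B=2D^2$.

  Suppose that $W$ has no zeros in $\Delta(\omega_0,r)$. Then the roots of $P$ are simple there.
  As the polydisk is simply connected, they are given by holomorphic functions $E_j$. The product
  of the irreducible factors vanishes on the graph of $E_j$, so one of them vanishes identically
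  on it. The others vanish nowhere on it, because the roots are simple.

  It remains to see that $W$ has no zeros near most $\omega_0$. Put $\kappa=1/(2dr)$. If
  $f\not\equiv0$ is a polynomial of degree at most $B$ in one variable, with roots $z_i$, then
  $f'/f=\sum_i(z-z_i)^{-1}$. So $|f'|\le\kappa|f|$ on $\R$ outside a set of length $2B^2/\kappa$.
  This is also true if $f\equiv0$. Apply it to each derivative $\partial^\alpha W$ of order less
  than $B$, on each line parallel to a coordinate axis. By Fubini's theorem, outside a set of
  $\omega_0\in[0,1]^d$ of measure at most $2dB^{d+2}/\kappa$ we have
  \begin{equation*}
    |\partial_k\partial^\alpha W(\omega_0)|\le\kappa\,|\partial^\alpha W(\omega_0)|
    \qquad\text{for all $k$ and $\alpha$.}
  \end{equation*}
  By induction, $|\partial^\alpha W(\omega_0)|\le\kappa^{\alpha_1+\dots+\alpha_d}|W(\omega_0)|$
  for all $\alpha$. In particular $W(\omega_0)\ne0$. For $\omega\in\Delta(\omega_0,r)$, Taylor's
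  formula gives
  \begin{equation*}
    |W(\omega)-W(\omega_0)|\le(e^{d\kappa r}-1)|W(\omega_0)|<|W(\omega_0)|,
  \end{equation*}
  and so $W(\omega)\neq0$.
\end{proof}

We apply the lemma to Taylor polynomials of the entries of transfer matrices. Let
$\Gamma\subset\T^d$ be the grid $N^{-2}\Z^d/\Z^d$.

\begin{proposition}\label{prop:branches}
  There is a set $\Omega_N'$, $\mes(\Omega_N')\le N^{-2}$, with the following property. For each
  $\omega_0\in[0,1]^d\setminus\Omega_N'$ there are at most $N^A$ holomorphic functions $E_j$ on
  $\Delta=\Delta(\omega_0,N^{-A})$, with $|E_j|\le4R$, such that:
  \begin{enumerate}
  \item[(a)] if $\omega\in\Delta$ is real and $E\in\Sigma_N(\omega)$, then
    $|E-E_j(\omega)|\le e^{-N^2}$ for some $j$;
  \item[(b)] for all $j$, $x\in\Gamma$, and $\omega\in\Delta$,
    \begin{equation*}
      |u_N(x,\omega,E_j(\omega))-u_N(x,\omega_0,E_j(\omega_0))|\le C.
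    \end{equation*}
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\cF$ consist of the following functions of $(\omega,E)$: the entries of
  $M_N(x,\omega,E)$ for $x\in\Gamma$, and the upper right entries of
  $M_{[a,b]}(\theta,\omega,E)$ for integers $-K\le a<b\le K$. There are at most $K^3$ of them.

  Divide $[0,1]^d$ into $K^{2d}$ cubes of side $K^{-2}$, and consider one of these, with center
  $\xi$. Each $F\in\cF$ is holomorphic and bounded by $e^{CK}$ for $|\omega-\xi|\le\rho/K$,
  $|E|\le16R$. Put $m=K^2$. Let $T_F$ be the sum of the terms of total degree less than $m$ in
  the Taylor series of $F$ at $(\xi,0)$, and let
  \begin{equation*}
    G_F(\omega,E)=T_F(\omega,E)+\Bigl(\frac{E}{8R}\Bigr)^m.
  \end{equation*}
  The last term is added to keep the roots bounded. For $\omega\in U:=\Delta(\xi,\rho/(2K))$,
  Cauchy's bounds on the Taylor coefficients give
  \begin{equation}\label{eq:approximation}
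    |F-G_F|\le e^{CK}m^d2^{-m}\le e^{-m/2}\qquad\text{if }|E|\le4R.
  \end{equation}
  They also give $|T_F|\le me^{CK}\max(1,|E/(16R)|^m)$ for all $E$. Since $me^{CK}<2^m$, it
  follows that for $\omega\in U$,
  \begin{equation}\label{eq:root-bound}
    G_F\ne0\ \text{ if }|E|\ge16R,\qquad |G_F|<e^m\ \text{ if }|E|\le16R.
  \end{equation}

  Apply Lemma~\ref{lem:roots} to $P=\prod_{F\in\cF}(8R)^mG_F$, with $D=K^5$ and $r=mN^{-A}$. Let
  $\Omega_N'$ be the union of the exceptional sets over all the cubes. Since $N^A=K^{12d+23}$,
  \begin{equation*}
    \mes(\Omega_N')\le CK^{2d}K^{5(2d+4)}K^2N^{-A}=C/K\le N^{-2}.
  \end{equation*}
  Let $\omega_0\notin\Omega_N'$ lie in our cube. Then $\Delta(\omega_0,r)\subset U$, so the roots
  $E_j$ are bounded by $16R$ on $\Delta(\omega_0,r)$. By the Schwarz lemma,
  $|E_j(\omega)-E_j(\omega_0)|\le32R/m\le R$ on $\Delta=\Delta(\omega_0,r/m)$. We keep the $E_j$
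  with $|E_j(\omega_0)|\le3R$. On $\Delta$ these satisfy $|E_j|\le4R$, while the discarded ones
  satisfy $|E_j|>2R$.

  (a) Let $E\in[-R,R]$ be a Dirichlet eigenvalue on $[a,b]$. Let $v$ be the solution with
  $v(a)=0$, $v'(a)=1$. Then $F=v(b)$ belongs to $\cF$ and vanishes at $(\omega,E)$. Integrating
  the identity $(v'\partial_Ev-v\,\partial_Ev')'=v^2$ gives
  \begin{equation*}
    v'(b)\,\partial_EF(\omega,E)=\int_a^bv^2\,dt\ge c.
  \end{equation*}
  The lower bound holds because $v'(a)=1$ and $|v''|\le C$ on $[a,a+1]$. Thus
  $|\partial_EF|\ge e^{-CK}$ at $(\omega,E)$. By \eqref{eq:approximation} and Cauchy's estimate,
  $|G_F|\le e^{-m/2}$ and $|\partial_EG_F|\ge e^{-CK}$ at this point. The polynomial
  $G_F(\omega,\cdot)$ has degree $m$. By the formula for its logarithmic derivative, it has a
  root within $m|G_F/\partial_EG_F|\le e^{-N^2}$ of $E$. This root has modulus less than $2R$, so
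  it is one of the $E_j(\omega)$ that we kept.

  (b) Let $F$ be an entry of $M_N(x,\cdot,\cdot)$, and put
  $g_F(\omega)=G_F(\omega,E_j(\omega))$. We claim that
  \begin{equation}\label{eq:Harnack}
    \bigl|\log^+|g_F(\omega)|-\log^+|g_F(\omega_0)|\bigr|\le3,\qquad\omega\in\Delta.
  \end{equation}
  This is clear if $g_F\equiv0$. Otherwise $g_F$ has no zeros in $\Delta(\omega_0,r)$, and by
  \eqref{eq:root-bound} the function $h=m-\log|g_F|$ is positive and pluriharmonic there.
  Harnack's inequality on complex lines through $\omega_0$ gives
  \begin{equation*}
    \frac{m-1}{m+1}\le\frac{h(\omega)}{h(\omega_0)}\le\frac{m+1}{m-1},\qquad\omega\in\Delta.
  \end{equation*}
  The same bounds then hold with $\min(h,m)$ in place of $h$. Since
  $\log^+|g_F|=m-\min(h,m)$, we obtain \eqref{eq:Harnack}. Finally, by \eqref{eq:approximation}
  and $\norm{M_N}\ge1$, the quantity $u_N(x,\omega,E_j(\omega))$ differs by at most $C$ from the
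  maximum of $\log^+|g_F(\omega)|$ over the four entries $F$. This proves (b).
\end{proof}

\section{Elimination of Resonances}\label{sec:elimination}

We can now show that, for most frequencies, all distant integers in a polynomial range are good at
all energies near $\Sigma_N(\omega)$. Positivity of the Lyapunov exponent is not needed for this.

\begin{proposition}\label{prop:elimination}
  Let $q=\lfloor N^{1/(p+1)}\rfloor$. There is a set $\Omega_N$, $\mes(\Omega_N)\le2N^{-2}$, with
  the following property. If $\omega\in\cD_q\setminus\Omega_N$, $E\in\R$, and
  $\dist(E,\Sigma_N(\omega))\le e^{-N^2}$, then every integer $n$ with
  $N^A\le|n|\le N^{A+2}$ is $N$-good for $(\omega,E)$.
\end{proposition}
\begin{proof}
  Divide $[0,1]^d$ into cubes $Q$ of side $N^{-A}/2$. We consider only those that meet
  $\cD_q\setminus\Omega_N'$, and in each of them we choose a point $\omega_0$ of this set. Let
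  $\Delta\supset Q$ and $E_j$ be as in Proposition~\ref{prop:branches}. Fix $Q$ and $j$, and write
  \begin{equation*}
    u(x,\omega)=u_N(x,\omega,E_j(\omega)),\qquad \lambda=\Lambda_N(\omega_0,E_j(\omega_0)).
  \end{equation*}

  We first bound $u$ from above. Let $\omega\in\Delta$. By Lemma~\ref{lem:maximum}(b), some
  $x\in\Gamma$ satisfies $\Lambda_N(\omega,E_j(\omega))\le u(x,\omega)+1$. By
  Proposition~\ref{prop:branches}(b), it follows that
  \begin{equation}\label{eq:max-stable}
    \Lambda_N(\omega,E_j(\omega))\le\lambda+C.
  \end{equation}
  Lemma~\ref{lem:maximum}(a) now gives
  \begin{equation}\label{eq:upper}
    u(x,\omega)\le\lambda+CN/q\qquad\text{for }\omega\in\Delta,\ |\Im x|\le24/q.
  \end{equation}

  Next we bound $u$ from below on a net. Let $x_*$ be the point from Lemma~\ref{lem:maximum}(b)
  for $(\omega_0,E_j(\omega_0))$. For $1\le k\le q^p$ choose $x_k\in\Gamma$ within $N^{-2}$ of
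  $x_*+k\omega_0$. These points are $2/q$-dense, because $\omega_0\in\cD_q$. We have
  $u(x_k-k\omega_0,\omega_0)\ge\lambda-1$ and $k\le N/q$. So \eqref{eq:invariance} and
  Proposition~\ref{prop:branches}(b) give
  \begin{equation}\label{eq:lower}
    u(x_k,\omega)\ge\lambda-CN/q\qquad\text{for }\omega\in\Delta,\ 1\le k\le q^p.
  \end{equation}

  Now fix $n$ with $N^A\le|n|\le N^{A+2}$, and put
  \begin{equation*}
    \varphi(\omega)=u(\theta+n\omega,\omega),\qquad s=\frac4{q|n|}.
  \end{equation*}
  The points $\xi\in\R^d$ for which $\theta+n\xi$ equals some $x_k$ modulo $\Z^d$ are
  $s/2$-dense. Divide $Q$ into equal cubes $Q'$ of side between $s/4$ and $s/2$. Each $Q'$ is
  contained in $\{|\omega-\xi|\le s\}$ for one such $\xi$. Since $7s\le N^{-A}/2$, the polydisk
  $\Delta(\xi,6s)$ lies in $\Delta$. On this polydisk $|\Im(\theta+n\omega)|\le24/q$, and
  $\varphi$ is the logarithm of the norm of a holomorphic matrix function. By \eqref{eq:upper}
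  and \eqref{eq:lower},
  \begin{equation*}
    \sup_{\Delta(\xi,6s)}\varphi\le\lambda+CN/q,\qquad \varphi(\xi)\ge\lambda-CN/q.
  \end{equation*}
  Lemma~\ref{lem:Cartan}, with $\tau=CN/q$ and $h=\sqrt q$, shows that
  \begin{equation}\label{eq:good}
    \varphi(\omega)\ge\lambda-CN/\sqrt q
  \end{equation}
  for all $\omega\in Q'$ outside a set of measure at most $Ce^{-\sqrt q}\mes(Q')$. Let $\Omega_N$
  be the union of $\Omega_N'$ and of these sets, over all $Q$, $j$, $n$, and $Q'$. Then
  \begin{equation*}
    \mes(\Omega_N)\le N^{-2}+CN^{2A+2}e^{-\sqrt q}\le2N^{-2}.
  \end{equation*}

  Finally, let $\omega$, $E$, and $n$ be as in the statement. Then $\omega$ lies in one of the
  cubes $Q$ that we considered. By Proposition~\ref{prop:branches}(a), we have
  $|E-E_j(\omega)|\le2e^{-N^2}$ for some $j$. Using \eqref{eq:energy} in \eqref{eq:good} and
  \eqref{eq:max-stable}, we get
  \begin{equation*}
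    u_N(\theta+n\omega,\omega,E)\ge\lambda-CN/\sqrt q,\qquad \Lambda_N(\omega,E)\le\lambda+C.
  \end{equation*}
  Since $C+CN/\sqrt q\le N^{1-\sigma}$, the integer $n$ is $N$-good.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It is enough to consider $\omega\in[0,1]^d$, because the other unit cubes are obtained by
replacing $V(t,x)$ with $V(t,x+tk)$, $k\in\Z^d$. By taking a union of null sets over
$R=1,2,\dots$, it is also enough to prove \eqref{eq:decay} for $|E|<R$. By Lemma~\ref{lem:dense},
Proposition~\ref{prop:elimination}, and the Borel--Cantelli lemma, almost every $\omega$ belongs
to $\cD_q$ for all large $q$ and to only finitely many of the sets $\Omega_N$. Fix such an
$\omega$.

Let $|E|<R$ and $0<\gamma<L(\omega,E)$, and let $y\not\equiv0$ be a polynomially bounded solution.
Passing to real and imaginary parts, we may assume that $y$ is real. By the equation, $y''$ is
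polynomially bounded, and hence so is $Y$. By Lemma~\ref{lem:Dirichlet} and
Proposition~\ref{prop:elimination}, for all large $N$ every integer $n$ with
$N^A\le|n|\le N^{A+2}$ is $N$-good.

Let $t$ be an integer with $|t|$ large. Let $N=2\ell$ be the largest even integer with
$N^{A+1}\le|t|$, and let $k=\lfloor(|t|-N^A)/\ell\rfloor$. For $|i|\le k$ we have
$N^A\le|t+i\ell|\le2|t|\le N^{A+2}$, so $t+i\ell$ is $N$-good. Iterating
Lemma~\ref{lem:three-point} $k$ times, we obtain
\begin{equation*}
  \norm{Y(t)}\le e^{-\gamma k\ell}\max_{|i|\le k}\norm{Y(t+i\ell)}.
\end{equation*}
The maximum is polynomially bounded in $|t|$, and $k\ell/|t|\to1$. Hence
$\limsup|t|^{-1}\log\norm{Y(t)}\le-\gamma$ along the integers, and by \eqref{eq:Gronwall} along
the reals. Letting $\gamma\uparrow L(\omega,E)$ proves \eqref{eq:decay}.

Shnol's theorem (see \cite[Sec.~C.5]{Sim82}) states that the spectral measures of a Schr\"odinger
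operator with bounded potential are carried by the energies that admit a non-zero polynomially
bounded solution. By \eqref{eq:decay}, every such energy in the Borel set $\{E:L(\omega,E)>0\}$ is
an eigenvalue. There are only countably many eigenvalues, so the spectrum in this set is pure
point. Each eigenfunction lies in the Sobolev space $H^2(\R)$ and is therefore bounded. So
\eqref{eq:decay} applies to all eigenfunctions with eigenvalue in this set.
Theorem~\ref{thm:main} is proved. \qed

\begin{remark}\label{rem:Fubini}
  Consider the tuples $(\theta,\omega,E,Y(0))$ for which $L(\omega,E)>0$ and the solution is
  non-zero, polynomially bounded, and violates \eqref{eq:decay}. They form a Borel set. Its
  projection to $(\theta,\omega)$ is a Suslin set, hence Lebesgue measurable. By
  Theorem~\ref{thm:main} and Fubini's theorem this projection has measure zero. Thus localization
  in $\{E:L(\omega,E)>0\}$ also holds for almost every pair $(\theta,\omega)$.
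\end{remark}

\end{document}
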